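# Spectral spread inequalities by counting ranks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Massey, Stojanoff and Zárate base their theory of the spectral spread on the inequality $2s(B)\prec_w\operatorname{Spr}^+(H)$ for an off-diagonal block $B$ of a Hermitian matrix $H$. We prove it in a few lines from the spectral theorem and the singular value decomposition. The only estimate used is that the trace of a contraction is bounded in modulus by its rank. The same rank count proves their generalized commutator inequality directly. We also prove the other three forms of their theorem, including the bound on principal angles, for which we do not need the triangle inequality for angles.

## 1. The theorem and its known proofs

Let $H$ be Hermitian of order $N$, with eigenvalues $\lambda_1\ge\dots\ge\lambda_N$. Its *spectral spread*, introduced by Knyazev and Argentati [5], is the sequence

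$$
\operatorname{Spr}^+_i(H)=\lambda_i-\lambda_{N+1-i}\qquad(1\le i\le N/2).
$$

We write $s(C)$ for the singular values of a matrix $C$, and $\Theta(\mathcal S,\mathcal T)$ for the principal angles between two subspaces. All these sequences are nonincreasing and are padded with zeros. Products of sequences are entrywise. The relation $x\prec_w y$ means that $\sum_{i\le k}x_i\le\sum_{i\le k}y_i$ for every $k$. A *contraction* is a matrix of operator norm at most $1$.

The main result of Massey, Stojanoff and Zárate [8], which they call the key inequality, is the following.

**Theorem 1** ([8, Theorem 2.7]). *If $H=\begin{bmatrix}A_1&B\\ B^*&A_2\end{bmatrix}$ is Hermitian and $B$ is $p\times q$, then*

$$
2s(B)\prec_w\operatorname{Spr}^+(H).
$$

They give four further forms of it, contained in the next three statements.

**Theorem 2** ([8, Theorem 3.1], where $p=q$). *If $A_1,A_2$ are Hermitian of orders $p,q$ and $X$ is any $p\times q$ matrix, then*

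$$
s(A_1X-XA_2)\prec_w s(X)\operatorname{Spr}^+(A_1\oplus A_2).
$$

**Corollary 3** ([8, Theorems 2.12 and 3.5]). *Let $A_1,A_2,A,X$ be Hermitian of the same order.*

(a) $s(A_1-A_2)\prec_w\operatorname{Spr}^+(A_1\oplus A_2)$.

(b) $s(A-e^{-\mathrm iX}Ae^{\mathrm iX})\prec_w s(X)\operatorname{Spr}^+(A\oplus A)$. *The same holds with right-hand side $s(A)\operatorname{Spr}^+(X\oplus X)$.*

**Theorem 4** ([8, Theorem 2.15]). *If $X$ is Hermitian of order $N$, $\mathcal S\subseteq\mathbb C^N$ is a subspace and $\mathcal T=e^{\mathrm iX}\mathcal S$, then*

$$
\Theta(\mathcal S,\mathcal T)\prec_w\tfrac12\operatorname{Spr}^+(X).
$$

Theorem 3.7 of [8] says that the five forms are equivalent. We prove all five outright, so that statement follows as well.

### Previous proofs

Theorem 1 goes back to Li and Mathias [6]. It is also among the Horn-type inequalities by which Li and Poon [7] characterize the possible off-diagonal blocks; see [3, §1.2].

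The shortest proofs I know rest on Ky Fan's eigenvalue inequalities. The proof in [8], repeated for operators in [9], sets $R=I\oplus(-I)$ and applies $\lambda(C+D)\prec\lambda(C)+\lambda(D)$ to $H-RHR$. It then passes to absolute values by convexity, and recovers $s(B)$ from the spectrum of a Jordan–Wielandt matrix. One can instead apply Ky Fan's maximum and minimum principles to the vectors $(u_i,\pm v_i)/\sqrt2$, where $u_i,v_i$ are singular vectors of $B$. Both arguments are short once the eigenvalue inequalities are granted.

The proof of Theorem 2 in [8] is considerably longer, and uses Theorem 1. Habib Zadeh and Sra [4, §5] recover Theorem 2 from a more general bound for non-Hermitian matrices. Their route uses the seminorms $\min_\alpha\sum_{i\le k}s_i(A-\alpha I)$, which must then be evaluated on a Hermitian direct sum.

The proof of Theorem 4 in [8] uses the triangle inequality for principal angles of Qiu, Zhang and Li [10].

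### What is new

The contribution is the proofs. Theorems 1 and 2 reduce without loss to the case where the Hermitian matrix is a projection $P$. The quantity to be bounded does not change when $P$ is replaced by $P-I$ or by $P-\frac12I$. The forms $P$ and $P-I$ bound its rank, and the form $P-\frac12I$ bounds its norm. These three bounds are enough.

| Result | Ingredients in [8] | Ingredients here |
|---|---|---|
| Theorem 1 | Eigenvalue majorization for sums; convex functions and majorization; Jordan–Wielandt spectrum | Trace of a contraction is bounded by its rank |
| Theorem 2 | Theorem 1; Hermitian dilation; transfer of the commutator under a trace; singular value majorization for products; weighted majorization | Rank count; triangle inequality for a norm |
| Theorem 4 | Theorem 1; triangle inequality for angles; subdivision with error terms | Estimate (3) below; derivative of one scalar function |

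For Theorem 1, the gain is that a proof of a few lines now needs no variational principle or majorization theorem behind it. For Theorem 2, the proof is also much shorter, and uses neither Theorem 1 nor a minimization over shifts. For Theorem 4, the external theorem on angles is removed.

The individual devices are classical. Identity (1) below is summation by parts, and related decompositions are used for commutators in [4, §5] and for off-diagonal perturbations in [11]. Shifting by a scalar is a standard step in commutator estimates; see [2, 4, 8].

## 2. Summation by parts

Choose an orthonormal eigenbasis of $H$, ordered by decreasing eigenvalue. For $1\le j<N$, let $P_j$ be the orthogonal projection onto the span of the first $j$ basis vectors, and let $g_j=\lambda_j-\lambda_{j+1}\ge0$. Applying both sides to each basis vector shows that

$$
H=\lambda_NI+\sum_{j=1}^{N-1}g_jP_j. \tag{1}
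$$

Note that $P_j$ has rank $j$, that $P_j-I$ has rank $N-j$, and that $2P_j-I$ is unitary.

The spread also telescopes: $\operatorname{Spr}^+_i(H)=\sum_{i\le j\le N-i}g_j$, the sum being empty when $i>N/2$. Given $k\ge1$, put

$$
m_j=\min\{k,\ j,\ N-j\}.
$$

Exchanging the order of summation gives, for any numbers $w_1,\dots,w_k$,

$$
\sum_{j=1}^{N-1}g_j\sum_{i\le m_j}w_i=\sum_{i\le k}w_i\operatorname{Spr}^+_i(H). \tag{2}
$$

## 3. The key inequality

**Proof of Theorem 1.** Let $U,V$ be $N\times k$ contractions with $U^*V=0$. Then

$$
C_j:=2U^*P_jV=2U^*(P_j-I)V=U^*(2P_j-I)V.
$$

The first two expressions show that this $k\times k$ matrix has rank at most $m_j$. The third shows that it is a contraction. So it has at most $m_j$ nonzero eigenvalues, each of modulus at most $1$, and $|\operatorname{tr}C_j|\le m_j$. By (1), and by (2) with $w_i=1$,

$$
2\,|\operatorname{tr}U^*HV|=\Big|\sum_jg_j\operatorname{tr}C_j\Big|\le\sum_jg_jm_j=\sum_{i\le k}\operatorname{Spr}^+_i(H). \tag{3}
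$$

For $k\le\min(p,q)$, choose orthonormal left and right singular vectors of $B$ with $u_i^*Bv_i=s_i(B)$ for $i\le k$. Let $U$ have columns $(u_i,0)$ and let $V$ have columns $(0,v_i)$. Then $U^*V=0$, and the left side of (3) is $2\sum_{i\le k}s_i(B)$. Larger $k$ add only zero singular values. ∎

## 4. Commutators, differences and unitary conjugates

Here we use the textbook fact that $\|C\|_{(k)}=\sum_{i\le k}s_i(C)$ is a unitarily invariant norm [1, Chapter IV].

**Proof of Theorem 2.** Apply Section 2 to $H=A_1\oplus A_2$, using the union of an eigenbasis of $A_1$ and an eigenbasis of $A_2$. Then $P_j=E_j\oplus F_j$ for orthogonal projections $E_j,F_j$, and

$$
\begin{aligned}
C_j:=E_jX-XF_j&=(E_j-I)X-X(F_j-I)\\
&=\tfrac12(2E_j-I)X-\tfrac12X(2F_j-I).
\end{aligned}
$$

The first expression has rank at most $\operatorname{rank}E_j+\operatorname{rank}F_j=j$. Likewise, the second has rank at most $N-j$. Hence $\|C_j\|_{(k)}=\|C_j\|_{(m_j)}$. Since $2E_j-I$ and $2F_j-I$ are unitary, the third expression gives $\|C_j\|_{(m_j)}\le\|X\|_{(m_j)}$.

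By (1), and by (2) with $w_i=s_i(X)$,

$$
\|A_1X-XA_2\|_{(k)}=\Big\|\sum_jg_jC_j\Big\|_{(k)}\le\sum_jg_j\|X\|_{(m_j)}=\sum_{i\le k}s_i(X)\operatorname{Spr}^+_i(H).
$$

This holds for every $k$. ∎

**Proof of Corollary 3.** For (a), take $X=I$ in Theorem 2. For (b), the identity

$$
e^{-\mathrm iX}Ae^{\mathrm iX}-A=\mathrm i\int_0^1e^{-\mathrm itX}(AX-XA)e^{\mathrm itX}\,dt
$$

gives $\|A-e^{-\mathrm iX}Ae^{\mathrm iX}\|_{(k)}\le\|AX-XA\|_{(k)}$. Apply Theorem 2 with $A_1=A_2=A$ to obtain the first bound. Apply it with the roles of $A$ and $X$ exchanged to obtain the second. ∎

## 5. Principal angles

We follow the path $e^{\mathrm itX}\mathcal S$, as in [8], but differentiate a single trace along it.

**Proof of Theorem 4.** Let $Q$ be the orthogonal projection onto $\mathcal S^\perp$. By definition, the principal angles $\theta_1\ge\theta_2\ge\cdots$ lie in $[0,\pi/2]$, and their squared sines are the eigenvalues of the compression of $Q$ to $\mathcal T$.

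It suffices to treat $k\le\dim\mathcal T$. Choose an $N\times k$ matrix $W_1$ with orthonormal columns in $\mathcal T$ such that

$$
W_1^*QW_1=\operatorname{diag}(\sin^2\theta_1,\dots,\sin^2\theta_k).
$$

Put $W(t)=e^{\mathrm i(t-1)X}W_1$ and $G(t)=W(t)^*QW(t)$. Then $0\le G(t)\le I$. Also $G(0)=0$, because the columns of $W(0)$ lie in $\mathcal S$. Differentiating gives

$$
G'=\mathrm iW^*(QX-XQ)W=\mathrm i(K-K^*),\qquad K:=W^*QX(I-Q)W.
$$

Fix $\varepsilon>0$ and define

$$
f_\varepsilon(x)=\int_0^x\frac{dy}{\sqrt{(y+\varepsilon)(1-y+\varepsilon)}}\qquad(0\le x\le1),
$$

$$
U=QW(G+\varepsilon I)^{-1/2},\qquad V=(I-Q)W(I-G+\varepsilon I)^{-1/2}.
$$

Then $U^*V=0$. Both matrices are contractions, since

$$
U^*U=G(G+\varepsilon I)^{-1},\qquad V^*V=(I-G)(I-G+\varepsilon I)^{-1}.
$$

By cyclicity of the trace, $\operatorname{tr}(f_\varepsilon'(G)K)=\operatorname{tr}U^*XV$.

We use the chain rule $\frac{d}{dt}\operatorname{tr}f(G)=\operatorname{tr}(f'(G)G')$ for $f\in C^1[0,1]$. It holds for polynomials by cyclicity, and in general by approximating $f'$ uniformly by polynomials. Together with (3), applied to $H=X$, it gives

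$$
\frac{d}{dt}\operatorname{tr}f_\varepsilon(G)=-2\operatorname{Im}\operatorname{tr}U^*XV\le\sum_{i\le k}\operatorname{Spr}^+_i(X).
$$

Integrating over $0\le t\le1$, we obtain

$$
\sum_{i\le k}f_\varepsilon(\sin^2\theta_i)\le\sum_{i\le k}\operatorname{Spr}^+_i(X).
$$

As $\varepsilon\downarrow0$, monotone convergence gives $f_\varepsilon(x)\to2\arcsin\sqrt x$ for every $x\in[0,1]$. The left side therefore tends to $2\sum_{i\le k}\theta_i$. ∎
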